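\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\begin{document}

\begin{center}
{\large\bf Spectral Gap and Lifetime of the False Vacuum\\[2mm]
in Quantum Lattice Systems in Dimensions $d\ge2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
We study how long a gapped ground state of a finite-range quantum spin system survives an extensive perturbation of local strength $\eps$, which may close the gap. Assuming only the gap of the unperturbed state, we prove that a slightly rotated state is almost stationary up to the time $\exp[\eps^{-1/2}|\log\eps|^{-3d-1}]$ in every dimension $d$. The earlier general bound was $\exp[\eps^{-a}]$ with $a<1/(2d-1)$. We also construct three-state models, for every $d\ge2$, in which all such rotated states decay within the time $\exp[\eps^{-1/2}|\log\eps|^{p}]$. The optimal exponent is therefore $1/2$ for all $d\ge2$. The lower bound extends Koma's many-body Combes--Thomas method to systems without symmetry, with the U(1) charge replaced by the square root of the number of local excitations.

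\section{Introduction}

A spectral gap does not protect a many-body ground state against an extensive perturbation. The standard example is a ferromagnet in a weak field $\eps$ opposite to its magnetization. The magnetized state becomes a false vacuum and decays by nucleating a droplet. The semiclassical theory \cite{Coleman} predicts a lifetime $\exp[c\eps^{-d}]$ in $d$ space dimensions. The theorems which give true stability of the gap \cite{BHM,MZ} need further hypotheses that exclude this example.

Rigorous lower bounds on the lifetime have been obtained in increasing generality. Abanin, De Roeck, Ho and Huveneers \cite{ADHH} reached a time exponential in $1/\eps$, up to logarithms, when the unperturbed Hamiltonian is a sum of on-site terms with integer spectrum. For general gapped systems, the adiabatic expansion of Bachmann, De Roeck and Fraas \cite{BDF} was developed by Teufel \cite{Teufel} into a construction of states which are almost stationary for longer than any power of $1/\eps$. See \cite{HT} for infinite systems. Yin and Lucas \cite{YL} then proved the lifetime $\exp[\eps^{-a}]$ for every $a<1/(2d-1)$. See also \cite{YSL}. As far as we know, this is the best bound that has been derived from a gap alone.

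Their exponent agrees with the droplet picture for $d=1$, but the two move in opposite directions as $d$ grows. The loss comes from estimating the perturbation inside a Lieb--Robinson cone by its norm. In a ball of radius $n$, this norm is below the gap only if $\eps n^d$ is small, which suggests $a=1/d$ as the limit of such arguments. One is led to two questions. What is the largest exponent $a$ that a gap guarantees for $d\ge2$? Must it tend to zero with the dimension?

We show that the optimal exponent is $a=1/2$ for every $d\ge2$. Our starting point is Koma's proof \cite{Koma} of the decay of correlations in gapped U(1)-symmetric systems in dimensions less than two, which builds on \cite{CT,MS}. He conjugates the Hamiltonian by the real exponential of a slowly varying charge. The resulting change has a large norm, yet the resolvent stays bounded in the gap, because only second-order quantities of double commutator type \cite{HvL,KT} enter the estimate. Interactions which commute with the twist cost nothing. We have no symmetry, so we build an operator $N$ that counts local excitations and twist with $\sqrt N$. The cost of this twist is only logarithmic in $\eps$, in every dimension. A resonance needs about $1/\eps$ excitations, and so its amplitude is about $\exp[-\eps^{-1/2}]$. Section~\ref{models} states the lower bound and the matching upper bound, and Section~\ref{proofs} proves both.

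\section{Models and results}
\label{models}

Each site of $\mathbb Z^d$ carries a finite-dimensional Hilbert space, whose dimension enters none of our constants. We write $|x-y|$ for the graph distance and $B_n(x)$ for the ball of radius $n$ centered at $x$. The algebra $\mathcal A$ of observables is the norm closure of the local observables. The Hamiltonians are the formal sums
\begin{equation}
H=\sum_x h_x,\qquad V=\sum_x v_x,\qquad H_s=H+sV\quad(0\le s\le1),
\end{equation}
where $h_x$ and $v_x$ are self-adjoint, are supported in $B_{r_0}(x)$, and have norms at most $J$. We denote by $\tau^s_t$ the Heisenberg dynamics of $H_s$. Neither translation invariance nor freedom from frustration is assumed.

\begin{definition}
\label{defgap}
A state $\omega$ on $\mathcal A$ is a ground state of $H$ with the gap $\Delta>0$ if every local observable $X$ satisfies
\begin{equation}
\omega(X^*[H,X])\ge\Delta\left(\omega(X^*X)-|\omega(X)|^2\right).
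\end{equation}
\end{definition}

\noindent
{\bf Remark:} Equivalently, $\omega$ is invariant under $\tau^0_t$, and the Hamiltonian $\sH$ in its GNS representation with the cyclic vector $\Omega$ satisfies
\begin{equation}
\sH\Omega=0,\qquad \sH\ge\Delta(1-|\Omega\rangle\langle\Omega|).
\label{GNS}
\end{equation}
Other ground states may exist. For example, each of the two polarized states of the Ising ferromagnet satisfies the definition. A finite system with a unique gapped ground state is included by adding decoupled spins.
\smallskip

Switching on $\eps V$ suddenly creates excitations at a positive density. As in \cite{Teufel,YL}, the lifetime therefore refers to a state $\omega\circ\alpha$, where $\alpha$ is a small rotation. We put
\begin{equation}
T:=\eps^{-1/2}|\log\eps|^{-3d-1}.
\end{equation}

\begin{theorem}
\label{lower}
Let $\omega$ be a ground state of $H$ with the gap $\Delta$. There are positive constants $C$ and $\eps_0$, depending only on $d,r_0,J,\Delta$, such that the following holds for $0<\eps\le\eps_0$. There is an automorphism $\alpha$ of $\mathcal A$ such that every observable $X$ supported in a finite set $Z$ satisfies
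\begin{equation}
\|\alpha(X)-X\|\le C\eps|Z|\,\|X\|
\label{small}
\end{equation}
and
\begin{equation}
\left|\omega\circ\alpha(\tau^\eps_t(X))-\omega\circ\alpha(X)\right|\le e^{-T}|Z|\,\|X\|
\quad\mbox{for all }\ |t|\le e^{T}.
\label{life}
\end{equation}
\end{theorem}

No choice of the rotation can improve the power of $\eps$ in $T$, even if (\ref{small}) is relaxed.

\begin{theorem}
\label{upper}
Let $d\ge2$, $r_0=1$ and $J=16$, with three states per site. There is a constant $p$ such that the following holds for all sufficiently small $\eps$. There are $H$ and $V$, a ground state $\omega$ of $H$ with the gap $1$, a single-site projection $n_o$, and a time
\begin{equation}
0<t\le\exp\left[\eps^{-1/2}|\log\eps|^{p}\right]
\end{equation}
such that
\begin{equation}
\omega\circ\alpha(\tau^\eps_t(n_o))-\omega\circ\alpha(n_o)\ge\frac13
\end{equation}
for every automorphism $\alpha$ which satisfies $\|\alpha(X)-X\|\le\eps^{2/3}\|X\|$ for all single-site observables $X$.
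\end{theorem}

\noindent
{\bf Remark:} 1. The lifetime guaranteed by a gap is thus $\exp[\eps^{-1/2+o(1)}]$ for all $d\ge2$. We do not determine the power of the logarithm. For $d=1$, the bound of \cite{YL} is stronger than Theorem~\ref{lower}. That work also treats arbitrary spectral subspaces separated by a gap, while we treat a single state.

\noindent
2. The model of Theorem~\ref{upper} is nontrivial only in a finite region which depends on $\eps$, and it is not translation invariant. By placing these regions far apart, one obtains a single pair $H,V$ for which the conclusion holds along the sequence $\eps=2^{-k}$.

\section{Proof of the main theorems}
\label{proofs}

We first outline the proof of Theorem~\ref{lower} and name the tools that it borrows. The rotation is the quasi-adiabatic flow \cite{HW,BMNS} along the path $H_s$, which is defined even when the gap closes. By Kitaev's time averaging \cite[Appendix D]{Kitaev}, we write $H_s$ as a sum of terms which almost annihilate the rotated state. A similar rewriting underlies the stability proofs \cite{BHM,MZ}. The sum of the absolute values of these terms is our operator $N$. We restore the gap by adding a function of $N$ which is tiny unless $N$ is large, and this function commutes with the twist. The Combes--Thomas estimate then shows that the new ground state almost never feels the added term. It follows that the quasi-adiabatic flow tracks this ground state. That a gap gives exponential tails on the scale of normal fluctuations is also the theme of \cite{KAAV}. There the scale is the square root of the volume, and here it is the square root of $N$ itself.

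Throughout the proof of Theorem~\ref{lower}, $C$ and $c$ are positive constants depending only on $d,r_0,J,\Delta$, and $\eps$ is sufficiently small. We first assume that only finitely many $v_x$ are nonzero. All bounds will be uniform in their number. The GNS representation of $\omega$ is faithful because $\mathcal A$ is simple, so we identify observables with their representatives. The dynamics $\tau^s_t$ is then generated by $\sH_s:=\sH+sV$.

Fix an even function $g\ge0$ with $\int g=1$ and $g(t)\le Ce^{-|t|^{2/3}}$, such that $\hat g(E):=\int g(t)e^{itE}dt$ vanishes for $|E|\ge\Delta/12$. Such a function is constructed in \cite{BMNS}. Let $f$ be the odd function with $f(t)=\int_t^\infty g$ for $t>0$. Define
\begin{equation}
\cS_s(X):=\int g(t)\tau^s_t(X)\,dt,\qquad \cI_s(X):=\int f(t)\tau^s_t(X)\,dt.
\end{equation}
Integration by parts gives
\begin{equation}
E\hat f(E)=i(1-\hat g(E)),\qquad X+i[\sH_s,\cI_s(X)]=\cS_s(X).
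\label{parts}
\end{equation}
The flow and the rotated state are defined by
\begin{equation}
\dot U_s=i\cI_s(V)U_s,\quad U_0=1,\qquad \alpha_s(X):=U_s^*XU_s,\qquad \Psi_s:=U_s\Omega,
\label{flow}
\end{equation}
where the dot denotes $d/ds$. We will take $\alpha=\alpha_\eps$.

Let $\Pi_{x,n}$ be the normalized partial trace over the complement of $B_n(x)$. We say that $X$ is \emph{localized at} $x$ if $\|X\|\le C$ and $\|X-\Pi_{x,n}X\|\le Ce^{-c\sqrt n}$ for all $n$. The following facts are standard and do not use a gap.

\begin{lemma}
\label{local}
{\rm (i)} The observables $\cS_s(h_x)$, $\cS_s(v_x)$ and $\cI_s(v_x)$ are localized at $x$. If $X$ is localized at $x$, so is $\alpha_s^{\pm1}(X)$.

\noindent
{\rm (ii)} If $X$ is supported in $Z$, then $\|\alpha_s(X)-X\|\le Cs|Z|\,\|X\|$.

\noindent
{\rm (iii)} Let $X$ be localized at $x$. Changing the terms $v_y$ with $|y-x|>n$ changes $\cS_s(v_x)$ and $\alpha_s^{\pm1}(X)$ by at most $Ce^{-c\sqrt n}$ in norm.
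\end{lemma}

\begin{proof}
We use the Lieb--Robinson bound in the following form \cite[Section 3]{NSY}. Put $F_\gamma(n)=e^{-n^\gamma}(1+n)^{-d-1}$ with $\gamma=1/2$ or $1$. Suppose that an interaction $\Theta_t$, continuous in $t$, satisfies $\sum_{Z\ni x,y}\|\Theta_t(Z)\|\le CF_\gamma(|x-y|)$. If $X$ and $Y$ have disjoint supports $Z$ and $Z'$, and $X(t)$ is $X$ evolved over a time $t$ in either direction, then
\begin{equation}
\|[X(t),Y]\|\le C\|X\|\,\|Y\|\,e^{C|t|}\sum_{x\in Z,\,y\in Z'}F_\gamma(|x-y|).
\label{LR}
\end{equation}
Also, $\|X-\Pi_{x,n}X\|$ is at most the supremum of $\|[X,Y]\|$ over local unitaries $Y$ supported outside $B_n(x)$.

Apply (\ref{LR}) with $\gamma=1$ to $\tau^s_t$, and split the time integrals at $|t|=cn$. This shows that the three observables in (i) have tails bounded by $Ce^{-cn^{2/3}}$. Hence the differences $(\Pi_{x,n}-\Pi_{x,n-1})\cI_s(v_x)$ form an interaction satisfying the hypothesis with $\gamma=1/2$. This interaction generates $\alpha_s$, and (ii) follows. For the rest of (i), truncate $X$ at the radius $n/2$ and apply (\ref{LR}) to $\alpha_s^{\pm1}$.

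For (iii), Duhamel's formula and the same splitting show that $\cS_s(v_y)$ and $\cI_s(v_y)$ change by at most $Ce^{-cn^{2/3}}$ if $|y-x|\le n/2$. The commutators of the other terms $\cI_s(v_y)$ with an observable localized at $x$ sum to at most $Ce^{-c\sqrt n}$. Duhamel's formula for $\alpha_s^{\pm1}$ completes the proof.
\end{proof}

By (\ref{parts}), the commutator $[\sH_s,\cI_s(V)]$ is bounded and continuous in $s$. Hence $U_s$ preserves the domain of $\sH$, and the derivative of $U_s^*\sH_sU_s$ is $\alpha_s(\cS_s(V))$. For $0\le s\le\eps$, put
\begin{align}
\hat h_x&:=\alpha_s^{-1}(\cS_0(h_x))-\omega(h_x),\\
\hat v_x&:=\frac1\eps\int_0^s\alpha_s^{-1}\Bigl(\alpha_{s'}\cS_{s'}(v_x)-\omega(\alpha_{s'}\cS_{s'}(v_x))\Bigr)ds'.
\end{align}
These are self-adjoint and localized at $x$. With a real number $E_s$ such that $E_0=0$, we have
\begin{equation}
\sH_s-E_s=U_s\sH U_s^*+\eps\sum_x\hat v_x.
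\label{rewrite}
\end{equation}
Every local observable $X$ also satisfies
\begin{equation}
[H_s,X]=\sum_x[\hat h_x+\eps\hat v_x,X].
\label{derivation}
\end{equation}
To see this, put $Y=\alpha_s(X)$. Since $\tau^0_t$ commutes with its generator, $[\sH,Y]=\sum_x[\tau^0_t(h_x),Y]$ for every $t$. By (\ref{LR}), the sum converges absolutely with at most polynomial growth in $t$. Averaging with $g$ and using (\ref{rewrite}) gives (\ref{derivation}).

Let $\sigma_x(s)$ be the standard deviation of $\cS_s(v_x)$ in the state $\Psi_s$. The gap (\ref{GNS}) implies $\cS_0(X)\Omega=\hat g(\sH)X\Omega=\omega(X)\Omega$. Therefore
\begin{equation}
\sigma_x(0)=0,\qquad \hat h_x\Psi_s=0,\qquad \|\hat v_x\Psi_s\|\le\max_{s'\le s}\sigma_x(s').
\label{annihilate}
\end{equation}
We fix the parameters
\begin{equation}
\Lambda:=|\log\eps|,\quad r:=\lceil\Lambda^3\rceil,\quad R:=\lceil\eps^{-2}\rceil,\quad
\delta:=e^{-\Lambda^{4/3}},\quad \zeta:=e^{-(2d+6)T}.
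\end{equation}
A quantity is called \emph{negligible} if its norm is at most $\eps^{-C}\delta$. This bound tends to zero with $\eps$. Note also that $\eps^{-C}e^{-c\sqrt r}\le\delta$ and $\eps^{-C}\delta^{-1}\le\zeta^{-1/4}$.

We claim that Theorem~\ref{lower} follows from the bound
\begin{equation}
\sigma_x(s)\le\zeta^{1/2}\quad\mbox{for all $x$ and }\ 0\le s\le\eps.
\label{goal}
\end{equation}
Indeed, (\ref{rewrite}) at $s=\eps$ gives
\begin{equation}
\frac{d}{dt}\langle\Psi_\eps,\tau^\eps_t(X)\Psi_\eps\rangle
=i\eps\sum_x\langle\Psi_\eps,[\hat v_x,\tau^\eps_t(X)]\Psi_\eps\rangle.
\end{equation}
Each summand is at most $2\zeta^{1/2}\|X\|$ by (\ref{annihilate}). If $x$ is at a distance $n\ge C(|t|+R)$ from $Z$, the summand is also at most $Ce^{-c\sqrt n}\|X\|$, by (\ref{LR}) and the localization of $\hat v_x$. Since $e^{-c\sqrt R}\le\zeta$, the derivative is bounded by $C|Z|\,\|X\|(|t|+R)^d\zeta^{1/2}$. Integration gives (\ref{life}), and (\ref{small}) is Lemma~\ref{local}(ii). For a general $V$, we truncate it to increasing balls. The automorphisms $\alpha_\eps^{\pm1}$ converge on local observables by Lemma~\ref{local}(iii), and so does the dynamics. Both bounds pass to the limit.

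By Lemma~\ref{local}(iii), deleting the terms $v_y$ with $|y-x|>R$ changes $\sigma_x(s)$ by at most $\zeta$. It is therefore enough to prove
\begin{equation}
\max_x\sigma_x(s)\le\zeta^{2/3}\quad\mbox{for }\ 0\le s\le\eps
\label{goal2}
\end{equation}
under the assumption that $v_x=0$ for $|x|>R$. We make this assumption from now on.

We can now define the twist. Let $\bar h_x:=\Pi_{x,r}\hat h_x$ and $\bar v_x:=\Pi_{x,r}\hat v_x$. They differ from $\hat h_x$ and $\hat v_x$ by at most $\delta$. The number of excitations is
\begin{equation}
N:=\sum_x\rho_xb_x,\qquad b_x:=\left(\bar h_x^2+\bar v_x^2+\delta^2\right)^{1/2},
\label{defN}
\end{equation}
where $\rho_x=e^{-|x|/R}$ for $|x|\le R^2$ and $\rho_x=0$ otherwise. Thus $N$ is a local observable with at most $\eps^{-C}$ terms, and $\|b_x\|\le C$. Operator monotonicity of the square root gives $b_x\ge|\bar v_x|$. Since $\rho_x\ge1/3$ for $|x|\le R$, we obtain from (\ref{GNS}) and (\ref{rewrite}) that
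\begin{equation}
\sH_s-E_s\ge\Delta(1-|\Psi_s\rangle\langle\Psi_s|)-3\eps N-\eps^{-C}\delta.
\label{formlower}
\end{equation}
The operator $b_x$ is continuously differentiable in $s$. From $b_x\dot b_x+\dot b_xb_x=d(b_x^2)/ds$ and $b_x\ge\delta$, one has $\|\dot b_x\|\le\eps^{-C}\delta^{-1}$.

Let $X$ be supported in a ball of radius $10r$. In the $n$-fold commutator of $N$ with $X$, the $j$-th factor $b_x$ can be chosen in at most $Cjr^d$ ways. Summing the commutator series as in \cite{AKL}, we find a constant $c_1>0$ such that
\begin{equation}
\|e^{zN}Xe^{-zN}\|\le2\|X\|\quad\mbox{for }\ |{\rm Re}\,z|\le c_1r^{-d}.
\label{analytic}
\end{equation}
The imaginary part of $z$ only adds a unitary conjugation. We set
\begin{equation}
\theta:=\frac{c_1}{r^{d}\Lambda},\qquad \kappa:=r^{-d/2},\qquad M:=\theta N,\qquad
W:=\exp\left[\kappa\left(\sqrt{M+1}-1\right)\right].
\label{defW}
\end{equation}
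The operator $W\ge1$ takes the place of the imaginary gauge transformation of \cite{Koma}. It is a local observable, so it preserves the domain of $\sH$. The next lemma explains the square root. The double commutator is of the order of $N$, and not of the order of the volume.

\begin{lemma}
\label{double}
The operator $D:=[N,[N,H_s]]$ satisfies $\pm D\le Cr^{2d}(N+1)$.
\end{lemma}

\begin{proof}
Put $u_x=\bar h_x+\eps\bar v_x$. By (\ref{derivation}) and localization, $[H_s,b_z]$ differs from $\sum_x[u_x,b_z]$ by at most $Cr^de^{-c\sqrt r}\le\delta$. Up to a negligible error, we thus have
\begin{equation}
D=\sum_{x,y,z}\rho_y\rho_z\,[b_y,[b_z,u_x]].
\end{equation}
Only triples with mutual distances at most $4r$ contribute. For these, $\rho_y\rho_z\le2\rho_w+\delta$ for each $w\in\{x,y,z\}$.

For a unit vector $\psi$, the definition (\ref{defN}) gives
\begin{equation}
\|u_x\psi\|^2\le2\|b_x\psi\|^2\le C\langle\psi,b_x\psi\rangle.
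\end{equation}
Expand the double commutator into four products. In each of them, let the two outer factors act on $\psi$ and bound the middle factor by its norm. This yields
\begin{equation}
|\langle\psi,[b_y,[b_z,u_x]]\psi\rangle|\le C\langle\psi,(b_x+b_y+b_z)\psi\rangle.
\end{equation}
Each site belongs to at most $Cr^{2d}$ contributing triples, and the claim follows.
\end{proof}

To pass from $N$ to functions of $N$, we need a bound on Schur multipliers. Let $P_a$ be the eigenprojection of $M$ for the eigenvalue $a$, and write $m\circ X:=\sum_{a,b}m(a,b)P_aXP_b$.

\begin{lemma}
\label{schur}
Suppose that $m(a,b)$ is analytic and satisfies $|m(a,b)|\le e^{|a-b|/2}$ for ${\rm Re}\,a,{\rm Re}\,b\ge-1/2$. If $\|e^{\pm M}Xe^{\mp M}\|\le K$, then $\|m\circ X\|\le CK$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be the spectral projection of $M$ for $[j,j+1)$. The hypothesis on $X$ gives $\|\chi_jX\chi_k\|\le Ke^{1-|j-k|}$. Expand $m$ in a Taylor series about $(j+\frac12,k+\frac12)$. By Cauchy's estimate on the bidisc of radius one, the coefficients are bounded by $e^{1+|j-k|/2}$. Since $\|(M-j-\frac12)\chi_j\|\le\frac12$, we get $\|\chi_j(m\circ X)\chi_k\|\le4Ke^{2-|j-k|/2}$. The blocks with a fixed $j-k$ act between mutually orthogonal subspaces. It remains to sum over $j-k$.
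\end{proof}

\begin{lemma}
\label{twist}
The following bounds hold:
\begin{equation}
\left\|\tfrac12\left(W\sH_sW^{-1}+W^{-1}\sH_sW\right)-\sH_s\right\|\le\frac{\Delta}{100},
\label{hermitian}
\end{equation}
\begin{equation}
\|Wv_xW^{-1}\|\le C,\qquad \|\dot WW^{-1}\|\le\eps^{-C}\delta^{-1}.
\label{others}
\end{equation}
\end{lemma}

\begin{proof}
For ${\rm Re}\,a,{\rm Re}\,b\ge-1/2$, put
\begin{equation}
q=\sqrt{a+1}+\sqrt{b+1},\qquad \varphi=\kappa\left(\sqrt{a+1}-\sqrt{b+1}\right)=\frac{\kappa(a-b)}{q}.
\end{equation}
Both square roots have arguments in $(-\pi/4,\pi/4)$. Hence $|q|\ge1$ and $|q|^2\ge2|\sqrt{a+1}\sqrt{b+1}|$. In particular, $|\varphi|\le\kappa|a-b|$.

Let $D_0=(M+1)^{-1/2}D(M+1)^{-1/2}$. The operator in (\ref{hermitian}) equals $\kappa^2\theta^2\,m\circ D_0$ with
\begin{equation}
m(a,b)=\sqrt{a+1}\sqrt{b+1}\ \frac{\cosh\varphi-1}{\kappa^2(a-b)^2}.
\end{equation}
This function satisfies the hypothesis of Lemma~\ref{schur}, because $|\cosh\varphi-1|\le|\varphi|^2e^{|\varphi|}$.

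Consider the entire function $z\mapsto e^{zN}D_0e^{-zN}$. On the imaginary axis, its norm is at most $Cr^{2d}/\theta$ by Lemma~\ref{double}. On the lines ${\rm Re}\,z=\pm\theta\Lambda$, its norm is at most $\eps^{-C}$. This follows by applying (\ref{analytic}) to each term $[b_y,[b_z,h_x+sv_x]]$ of $D$. Since $\eps^{-C/\Lambda}=e^C$, the three-lines theorem gives $\|e^{\pm M}D_0e^{\mp M}\|\le Cr^{2d}/\theta$. The norm in (\ref{hermitian}) is therefore at most $C\kappa^2\theta r^{2d}\le C/\Lambda$.

Finally, $Wv_xW^{-1}=e^{\varphi}\circ v_x$ and $\dot WW^{-1}=\frac{e^{\varphi}-1}{a-b}\circ\dot M$. Lemma~\ref{schur} and (\ref{analytic}) give (\ref{others}).
\end{proof}

We prove (\ref{goal2}) by a continuity argument. Let $s_*$ be the largest number in $[0,\eps]$ such that $\max_x\sigma_x(s)\le\delta$ on $[0,s_*]$. In what follows, $s\le s_*$. By (\ref{rewrite}), (\ref{annihilate}) and (\ref{defN}),
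\begin{equation}
N\Psi_s\quad\mbox{and}\quad(\sH_s-E_s)\Psi_s\quad\mbox{are negligible.}
\label{negl}
\end{equation}
The auxiliary Hamiltonian is
\begin{equation}
\tilde\sH_s:=\sH_s-E_s+\zeta W.
\end{equation}

\begin{lemma}
\label{CTlemma}
The operator $\tilde\sH_s$ has a simple lowest eigenvalue $e_s$ with $|e_s|\le0.02\Delta$, and the rest of its spectrum lies in $[0.98\Delta,\infty)$. Let $\Phi_s$ be a normalized eigenvector for $e_s$. Let $\cR_s$ be the inverse of $\tilde\sH_s-e_s$ on $\Phi_s^\perp$, with $\cR_s\Phi_s=0$. Then
\begin{equation}
\|W\Phi_s\|\le3,\qquad \|W\cR_su\|\le\frac6\Delta\|Wu\|\quad\mbox{for }\ u\perp\Phi_s.
\label{CT}
\end{equation}
\end{lemma}

\begin{proof}
On the spectral subspace where $3\eps N>\Delta/100$, one has
\begin{equation}
\log W\ge c\kappa\sqrt{\theta/\eps}\ge c\Lambda^{1/2}T.
\end{equation}
On this subspace, $\zeta W\ge e^T\ge3\eps\|N\|$. Hence $\zeta W\ge3\eps N-\Delta/100$ everywhere, and (\ref{formlower}) gives
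\begin{equation}
\tilde\sH_s\ge\Delta(1-|\Psi_s\rangle\langle\Psi_s|)-0.02\Delta.
\label{auxlower}
\end{equation}

Take the trial vector $\psi=W^{-1}\Psi_s$. Since $0\le1-W^{-1}\le N$, both $\psi$ and $W^{-1}\psi$ differ from $\Psi_s$ by negligible vectors. Let $H'$ be the sum of the terms of $H_s$ which meet the support of $N$, so that $\|H'\|\le\eps^{-C}$. Then
\begin{equation}
\langle\psi,\tilde\sH_s\psi\rangle=\langle W^{-1}\psi,(\sH_s-E_s)\Psi_s\rangle
+\bigl(\langle\psi,H'\psi\rangle-\langle W^{-1}\psi,H'\Psi_s\rangle\bigr)+\zeta\langle\psi,\Psi_s\rangle
\end{equation}
is negligible by (\ref{negl}). The statement on the spectrum follows from this, (\ref{auxlower}) and the min-max principle.

The term $\zeta W$ is unchanged by conjugation with $W$. Hence (\ref{hermitian}) and (\ref{auxlower}) give, for $u$ in the domain of $\sH$,
\begin{equation}
{\rm Re}\,\langle Wu,W(\tilde\sH_s-e_s)u\rangle\ge0.95\Delta\|Wu\|^2-\Delta|\langle\Psi_s,Wu\rangle|^2.
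\end{equation}
Splitting $\Psi_s$ into its parts with $N\le1$ and $N>1$, we get
\begin{equation}
|\langle\Psi_s,Wu\rangle|\le2\|u\|+\|N\Psi_s\|\,\|Wu\|.
\end{equation}
Thus $0.9\Delta\|Wu\|^2\le\|Wu\|\,\|W(\tilde\sH_s-e_s)u\|+8\Delta\|u\|^2$, which implies
\begin{equation}
\|Wu\|\le\frac2\Delta\|W(\tilde\sH_s-e_s)u\|+3\|u\|.
\end{equation}
Apply this to $\Phi_s$ and to $\cR_su$, and use $\|\cR_s\|\le1/(0.96\Delta)$ and $W\ge1$.
\end{proof}

The operator $\sH_s$ may have many eigenvalues close to $E_s$. The next lemma shows that the perturbation hardly connects $\Phi_s$ with them.

\begin{lemma}
\label{filter}
For every $x$,
\begin{equation}
\left\|\cS_s(v_x)\Phi_s-\langle\Phi_s,v_x\Phi_s\rangle\Phi_s\right\|\le C\zeta,\qquad
\left\|i\cI_s(v_x)\Phi_s+\cR_sv_x\Phi_s\right\|\le C\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\sH_s-E_s-e_s$, and let $Q$ be its spectral projection for $[-\Delta/12,\Delta/12]$. Let $\vartheta\le1$ be the supremum of $\|Qu\|/\|Wu\|$ over nonzero $u\perp\Phi_s$. For such a vector,
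\begin{equation}
u=L\cR_su+\zeta W\cR_su.
\label{resolve}
\end{equation}
Since $\cR_su\perp\Phi_s$, the bound (\ref{CT}) gives $\vartheta\le(\vartheta\Delta/12+\zeta)\,6/\Delta$. Thus $\vartheta\le12\zeta/\Delta$.

Next, $\|L\Phi_s\|=\zeta\|W\Phi_s\|\le3\zeta$, and so $\|e^{itL}\Phi_s-\Phi_s\|\le3\zeta|t|$. Write $v_x\Phi_s=\langle\Phi_s,v_x\Phi_s\rangle\Phi_s+u$. Then $u\perp\Phi_s$, and $\|Wu\|\le C$ by (\ref{others}) and (\ref{CT}). Using $\int g=1$ and $\int f=0$, we find
\begin{equation}
\cS_s(v_x)\Phi_s=\langle\Phi_s,v_x\Phi_s\rangle\Phi_s+\hat g(L)u+O(\zeta),\qquad
\cI_s(v_x)\Phi_s=\hat f(L)u+O(\zeta).
\end{equation}
The bound on $\vartheta$ shows that $\hat g(L)u$ and $\hat g(L)\cR_su$ are $O(\zeta)$. By (\ref{parts}) and (\ref{resolve}),
\begin{equation}
\hat f(L)u=i(1-\hat g(L))\cR_su+O(\zeta)=i\cR_sv_x\Phi_s+O(\zeta).\qedhere
\end{equation}
\end{proof}

Choose $\Phi_s$ differentiable in $s$ with $\langle\Phi_s,\dot\Phi_s\rangle=0$. First-order perturbation theory gives $\dot\Phi_s=-\cR_s(V+\zeta\dot W)\Phi_s$. By Lemma~\ref{filter}, (\ref{others}) and (\ref{CT}),
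\begin{equation}
\|\dot\Phi_s-i\cI_s(V)\Phi_s\|\le\eps^{-C}\delta^{-1}\zeta\le\zeta^{3/4}.
\end{equation}
At $s=0$, we have $\|(\sH-e_0)\Phi_0\|\le3\zeta$. By the gap (\ref{GNS}), the initial phase can be chosen so that $\|\Phi_0-\Omega\|\le C\zeta$. Comparison with the unitary flow (\ref{flow}) gives $\|\Phi_s-\Psi_s\|\le C\zeta^{3/4}$. The first bound of Lemma~\ref{filter} now yields $\sigma_x(s)\le\zeta^{2/3}$ for $s\le s_*$. Since $\zeta^{2/3}<\delta$, continuity forces $s_*=\eps$. This proves (\ref{goal2}) and Theorem~\ref{lower}.
\bigskip

We turn to Theorem~\ref{upper}. The model lives on a tree with about $1/\eps$ leaves. Its ground state is empty. An occupied region attached to the root pays only a fixed energy at the root, and it grows and shrinks by a reversible Markov dynamics, as in the construction of Rokhsar and Kivelson \cite{RK}. The perturbation makes the filled tree resonant with the empty one. We show by random paths \cite{DS} that the effective resistance between them is at most about $1/\eps$. Nash's logarithmic estimate \cite{Nash} converts this into a tunneling amplitude of at least about $\exp[-\eps^{-1/2}]$.

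It suffices to work in a coordinate plane. From now on, $C$ denotes absolute constants. Define $k$ by $2^{k-1}\le1/\eps<2^k$, and put
\begin{equation}
\beta:=k^6,\qquad \ell_j:=4\beta\,2^{\lfloor(k-j)/2\rfloor}\quad(0\le j\le k).
\end{equation}
A \emph{wire} of generation $j$ is a straight path of $\ell_j$ sites. One wire of generation $0$ is attached to the root $o$. To the last site of each wire of generation $j<k$, we attach two wires of generation $j+1$ in the two perpendicular directions. This is the familiar H-tree. Since $\ell_{j+2}+\ell_{j+4}+\cdots<\ell_j$, the two subtrees attached to a wire lie strictly on opposite sides of its line. Hence no two wires meet, and we obtain a tree $\cT\subset\mathbb Z^2$.

Write $x^-$ for the parent of $x$, and $\ell(x)$ for the length of the wire containing $x$, with $\ell(o)=\ell_0$. Then
\begin{equation}
|\cT|\le\sum_{x\in\cT}\ell(x)=\ell_0+\sum_{j=0}^k2^j\ell_j^2\le k^C2^k.
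\label{size}
\end{equation}
The first $2\beta$ sites of a wire form its \emph{buffer}, where we set $p_x=1/2$. The other sites form its \emph{sparse part}, where we set $p_x=1/\ell(x)$.

Let $\cX$ be the set of height functions $\phi:\cT\to\{0,1,2,\ldots\}$ which are positive at the root, vanish at the leaves, and have increments $\xi_x:=\phi_{x^-}-\phi_x\in\{0,1\}$. We equip $\cX$ with the probability measure
\begin{equation}
\pi(\phi):=\frac1{\mathcal Z}\prod_{x\ne o:\ \phi_{x^-}>0}p_x^{\xi_x}(1-p_x)^{1-\xi_x}.
\end{equation}
The \emph{seed} $\phi^*$ equals $1$ at the root and $0$ elsewhere. A \emph{move at} $x$ is a pair $e=\{\phi,\phi'\}\subset\cX$ whose members differ only at $x$, by one unit. Define
\begin{equation}
c(e):=\frac{\pi(\phi)\pi(\phi')}{\pi(\phi)+\pi(\phi')},\qquad
\cE(u):=\sum_ec(e)\,|u(\phi)-u(\phi')|^2.
\end{equation}
Let $\cL\ge0$ be the operator on $L^2(\pi)$ with the Dirichlet form $\cE$.

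We encode heights in three states $\circ,0,1$ per site. A site with $\phi_x=0$ is in the state $\circ$, called empty. A site with $\phi_x>0$ is in the state $\xi_x$, or in the state $0$ if it is the root. This encoding is injective because the leaves have height zero. The moves are exactly the following local replacements.
\begin{enumerate}
\item At a site $x$ other than the root and the leaves, the pattern ``$x$ is $1$ and all its children are $0$'' is exchanged with ``$x$ is $0$ and all its children are $1$''.
\item If such a site has a nonempty parent and only empty children, its states $\circ$ and $0$ are exchanged.
\item If the root is $0$, the states $0$ and $1$ of its child are exchanged.
\end{enumerate}
For each replacement $\mathsf p\leftrightarrow\mathsf p'$, the ratio $\varkappa=\pi(\phi')/\pi(\phi)$ does not depend on the rest of the configuration. We assign to it the projection onto $\sqrt\varkappa|\mathsf p\rangle-|\mathsf p'\rangle$, multiplied by the projection onto the stated condition. Let $H_{\rm RK}$ be the sum of these projections. It preserves the span of the encoded configurations. On this span it equals $\cL$, under the identification $u\mapsto\sum_\phi u(\phi)\sqrt{\pi(\phi)}|\phi\rangle$.

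Put $n_x=1-|\circ\rangle\langle\circ|_x$. Let $\cB$ consist of the $2^{k-1}$ last sites of the wires of generation $k-1$, and let $o'$ be the child of the root. With $\lambda\in[1,9]$ to be chosen, we define
\begin{align}
H&:=H_{\rm RK}+\lambda n_o+\sum_{x\in\cT\setminus\{o\}}n_x(1-n_{x^-})+\sum_{x\notin\cT}n_x,\\
\eps V&:=-8A+\eps\bigl(|0\rangle\langle\circ|+|\circ\rangle\langle0|\bigr)_o(1-n_{o'}),\qquad
A:=\frac1{|\cB|}\sum_{x\in\cB}n_x.
\end{align}
These satisfy our assumptions with $r_0=1$ and $J=16$. Let $\omega$ be the empty product state. Every term of $H$ is nonnegative and annihilates it. Every other configuration pays at least one unit in the diagonal terms. Thus $\omega$ is a ground state with the gap $1$.

The tree is decoupled from the rest of the lattice. The span of the empty tree and $\cX$ is invariant, and on it
\begin{equation}
H+\eps V-\lambda=\begin{pmatrix}-\lambda&\eps\langle\phi^*|\\ \eps|\phi^*\rangle&\cL-8A\end{pmatrix}.
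\label{block}
\end{equation}
We need a lower bound on the spectral weight of $|\phi^*\rangle$ at negative energies. We begin with the resistance.

\begin{lemma}
\label{resistance}
One has $\pi(\phi^*)\ge k^{-C}$. There is a probability measure $\varrho\le k^C\pi$ on $\cX$ such that $\varrho(A)=1$ and
\begin{equation}
|\varrho(u)-u(\phi^*)|^2\le k^C2^k\,\cE(u)\quad\mbox{for all functions $u$ on $\cX$}.
\label{res}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the law of independent variables $\xi_x\in\{0,1\}$, $x\ne o$, with means $p_x$. A \emph{lifted configuration} $(m,\xi)$ is the integer-valued height function with root height $m$ and increments $\xi$. Consider those with $m\ge1$ and no leaf of positive height. Taking the positive part maps them onto $\cX$, and it maps the weights $\mathbb P(\xi)$ to $\mathcal Z\pi$. Hence $\mathcal Z$ is at most the mean number of ones on a path from the root to a leaf, which is at most $(k+1)(\beta+1)$. Also, $\pi(\phi^*)=1/(2\mathcal Z)$.

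Let $\mathcal G$ be the event that every buffer contains between $\beta-k^4$ and $\beta+k^4$ ones, and that every sparse part contains at most $k^2$ ones. For one wire, these conditions fail with probabilities at most $2e^{-k^2}$ and $1/(k^2)!$, respectively. Thus $\mathbb P(\mathcal G)\ge1/2$.

Put $m_*=k\beta+\lfloor\beta/2\rfloor$. For $\xi\in\mathcal G$, the configuration $(m_*,\xi)$ is positive on $\cB$ and nonpositive at the leaves. Let $\varrho$ be the law of its positive part under $\mathbb P(\,\cdot\,|\mathcal G)$. Then $\varrho(A)=1$ and $\varrho\le2\mathcal Z\pi$.

We construct a random path from $(0,\xi)$ to $(m_*,\xi)$. Sample $\xi$ from $\mathbb P(\,\cdot\,|\mathcal G)$. Independently in each buffer, mark a uniformly chosen site with $\xi_x=0$. Cutting the bond between each marked site and its parent divides $\cT$ into \emph{blocks}. One block contains the root. Each other block begins at the mark of a wire, contains the rest of that wire, and ends just before the marks of its child wires, if there are any. Cutting all the bonds $\{x^-,x\}$ with $\xi_x=0$ divides the blocks further into \emph{clusters}. On $\mathcal G$, each cluster has at most $7\beta$ sites.

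The path consists of $m_*$ identical rounds, each of which raises every site once. In a round, we visit the blocks in a fixed depth-first order, parents first. Within a block, we visit the clusters in the same way. Within a cluster, we raise the sites one by one in depth-first order, children first. Across a bond with $\xi_x=0$ the parent is raised first, and across a bond with $\xi_x=1$ the child is raised first. Hence all increments stay in $\{0,1\}$. The leaves stay nonpositive.

Fix a step between two lifted configurations which raises the site $x$, and let $\xi'$ be the increments of either of them. We claim that
\begin{equation}
{\rm Prob}(\mbox{the path uses this step})\le k^C\ell(x)\,\mathbb P(\xi').
\label{congestion}
\end{equation}
There are at most two possibilities for the round. There are also at most two for the wire, or the root, at which the block of $x$ begins. Fix these. The increments $\xi$ and $\xi'$ differ exactly on the bonds of which just one end has been raised in the current round. These bonds are of two kinds.

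The first kind are the marked bonds of the \emph{waiting} wires, whose parent block is finished and whose own block has not been started. These wires are determined by the current block, and there are at most $k$ of them. In each of them, the mark is one of the at most $\beta+k^4+1$ ones of $\xi'$ in the buffer. Given $\xi$, that mark is chosen with probability at most $1/(\beta-k^4)$. Summing over these marks gives a factor of at most
\begin{equation}
\left(\frac{\beta+k^4+1}{\beta-k^4}\right)^k\le C.
\end{equation}

The second kind are bonds with an end in the current block. A block has at most one branch point. Its raised part is the union of the finished clusters, which is connected, and of at most two connected pieces of the current cluster. So there are at most $C$ bonds of this kind. Each of them lies in one of the at most three buffers next to the block, or else touches the current cluster. Thus they can be chosen in at most $k^C$ ways.

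These choices determine $\xi$ from $\xi'$. Changes in the buffers do not alter $\mathbb P$. Only the sparse part in the current block can change. Its number of ones is a difference of two heights, so it changes by at most one. Therefore $\mathbb P(\xi)\le2\ell(x)\mathbb P(\xi')$, and (\ref{congestion}) follows.

Now take positive parts, and discard the steps up to the first raising of the root. We obtain a random path in $\cX$ which starts at $\phi^*$ and ends with the law $\varrho$. Let $j(e)$ be the probability that it uses the move $e=\{\phi,\phi'\}$ at $x$. Summing (\ref{congestion}) over the lifts of either member gives
\begin{equation}
j(e)\le k^C\ell(x)\,\mathcal Z\min\{\pi(\phi),\pi(\phi')\}\le k^{C}\ell(x)\,c(e).
\end{equation}
The sum of $j(e)$ over the moves at a given site is at most $m_*$. By (\ref{size}), $\sum_ej(e)^2/c(e)\le k^C2^k$. No move is used twice, because the heights only increase. Hence $|\varrho(u)-u(\phi^*)|\le\sum_ej(e)|u(\phi)-u(\phi')|$, and the Schwarz inequality gives (\ref{res}).
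\end{proof}

\begin{lemma}
\label{weight}
Let $\nu$ be the spectral measure of $\cL-8A$ in the unit vector $|\phi^*\rangle$. Then
\begin{equation}
w:=\nu([-8,-2])\ge\exp\left[-k^C2^{k/2}\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $u_t=e^{-t(\cL-8A)}1$. The Feynman--Kac formula and Jensen's inequality give
\begin{equation}
8\int_0^te^{-t'\cL}A\,dt'\le\log u_t\le8t.
\label{FK}
\end{equation}
Since $(y-z)^2/(yz)\ge(\log y-\log z)^2$ for $y,z>0$, we have
\begin{equation}
\frac{d}{dt}\pi(\log u_t)=\sum_ec(e)\frac{(u_t(\phi)-u_t(\phi'))^2}{u_t(\phi)u_t(\phi')}+8\pi(A)\ge\cE(\log u_t).
\end{equation}
Let $K=k^C2^k$ be the constant in (\ref{res}). By the upper bound in (\ref{FK}), there is a time $t\in[4\sqrt K,8\sqrt K]$ with $\cE(\log u_t)\le16$.

Only the moves at sites of $\cB$ change $A$, and so $\cE(A)\le1/|\cB|$. For $t'\le t$, the spectral theorem gives
\begin{equation}
\left|\varrho(e^{-t'\cL}A)-1\right|\le k^C\|e^{-t'\cL}A-A\|_{L^2(\pi)}\le k^C\sqrt{t\,\cE(A)}\le\frac12.
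\end{equation}
Thus $\varrho(\log u_t)\ge4t$ by (\ref{FK}). Applying (\ref{res}) to $\log u_t$, we get $\log u_t(\phi^*)\ge4t-4\sqrt K\ge3t$. On the other hand, $\cL-8A\ge-8$ implies
\begin{equation}
\sqrt{\pi(\phi^*)}\,u_t(\phi^*)\le\left\|e^{-t(\cL-8A)}|\phi^*\rangle\right\|\le e^{2t}+e^{8t}\sqrt w.
\end{equation}
Since $\pi(\phi^*)\ge k^{-C}$ and $t\ge2^{k/2}$, we conclude that $\sqrt w\ge e^{-6t}$ for large $k$.
\end{proof}

It remains to tune $\lambda$. Put $\eta=10^{-3}\eps^2w$. Covering $[-8,-2]$ by at most $4/\eta$ intervals, we find $E_*\in[-8,-2]$ such that $I=[E_*-\eta,E_*+\eta]$ has $\nu(I)\ge w\eta/4$. At $z=E_*+i\eta$, the integral $\int(E-z)^{-1}d\nu(E)$ therefore has imaginary part at least $w/8$.

Let $\mu_\lambda$ be the spectral measure of (\ref{block}) in the empty state. The Schur complement formula gives
\begin{equation}
\frac{\mu_\lambda(I)}{2\eta}\le\left|\int\frac{d\mu_\lambda(E)}{E-z}\right|
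=\left|\lambda+z+\eps^2\int\frac{d\nu(E)}{E-z}\right|^{-1}\le\frac8{\eps^2w}.
\end{equation}
Hence $\mu_\lambda(I)\le0.02$ for every $\lambda$.

The measure $\mu_\lambda$ has mean $-\lambda$ and variance $\eps^2$. Almost all of its mass lies to the right of $I$ for $\lambda=1$, and to the left of $I$ for $\lambda=9$. Take a continuous function which increases from $0$ to $1$ across $I$. Its integral against $\mu_\lambda$ is continuous in $\lambda$, so it equals $1/2$ for some $\lambda\in[1,9]$. We fix this $\lambda$. Then each side of $I$ carries mass at least $0.48$.

With $t_1=10/\eta$, the average over $[0,t_1]$ of the survival probability of the empty state is
\begin{equation}
\iint\frac{\sin t_1(E-E')}{t_1(E-E')}\,d\mu_\lambda(E)\,d\mu_\lambda(E')
\le1-2(0.48)^2\left(1-\frac1{20}\right)<0.57.
\end{equation}
The root is nonempty in every configuration of $\cX$. Hence $\omega(\tau^\eps_t(n_o))\ge0.43$ for some $t\le t_1$. By Lemma~\ref{weight}, $t_1\le\exp[\eps^{-1/2}|\log\eps|^p]$ with an absolute constant $p$.

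Finally, let $\alpha$ be as in Theorem~\ref{upper}. Since $n_x$ is a projection with $n_x\Omega=0$,
\begin{equation}
\omega\circ\alpha(n_x)=\|(\alpha(n_x)-n_x)\Omega\|^2\le\eps^{4/3}.
\end{equation}
By (\ref{size}), the tree is empty in the state $\omega\circ\alpha$ with probability at least $1-\eps^{1/4}$. The restrictions of $\omega\circ\alpha$ and $\omega$ to $\cT$ thus differ by at most $2\eps^{1/8}$ in norm. The observable $\tau^\eps_t(n_o)$ is supported in $\cT$, and so
\begin{equation}
\omega\circ\alpha(\tau^\eps_t(n_o))-\omega\circ\alpha(n_o)\ge0.43-2\eps^{1/8}-\eps^{4/3}\ge\frac13
\end{equation}
for small $\eps$. This proves Theorem~\ref{upper}.

\end{document}
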